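\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\title{The structure of binary matroids with no large claw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a structure theorem for the simple binary matroids with no $s$-element independent flat, for every $s$. Such a matroid is covered by at most $s-1$ flats of its ambient geometry, and has density bounded away from zero in each of them. On each flat, up to an arbitrarily small error, it either is $k$-even or contains the complement of a $k$-even matroid. If a projective geometry is also excluded, then $\lfloor (s-1)/2\rfloor$ flats suffice and only $k$-even pieces occur. Both counts are best possible. We also determine which hereditary classes can be built without error from boundedly many flats and $k$-even matroids, and we characterise bounded evenness by three families of excluded induced restrictions. Finally, we construct triangle-free matroids of unbounded critical number whose induced circuits all have at most six elements.
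\end{abstract}

\maketitle

\section{Introduction}

This paper describes the binary matroids that have no large independent flat. Following Bonamy, Kardo\v{s}, Kelly, Nelson and Postle \cite{bkknp}, we regard the ambient space as part of a matroid. Thus a \emph{matroid} is a pair $M=(E,G)$, where $G$ is the set of nonzero vectors of a finite vector space over $\bF_2$, and the \emph{ground set} $E$ is any subset of $G$. A \emph{flat} of $G$ is the set of nonzero vectors of a subspace, and dimensions are those of the underlying vector spaces. For a flat $F$, the matroid $M|F=(E\cap F,F)$ is an \emph{induced restriction} of $M$. A class is \emph{hereditary} if it is closed under isomorphism and induced restrictions. The \emph{complement} of $M$ is $\overline M=(G-E,G)$.

The \emph{claw} $I_s$ is the $s$-dimensional matroid whose ground set is a basis. We write $\PG(t-1,2)$ and $\AG(t-1,2)$ for the $t$-dimensional matroids whose ground sets are, respectively, all of $G$ and the complement of a hyperplane. A matroid is \emph{$k$-even} if each flat of dimension at least $k$ contains an even number of its elements. Let $\cE_k$ be the class of $k$-even matroids, and $\cO_k$ the class of their complements.

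The matroids with no induced $I_3$ or $\PG(2,2)$ were determined in \cite{bkknp}, where $\cE_3$ is the main outcome, and it was predicted there that $\cE_k$ and $\cO_k$ would be the basic classes of further structure theorems. Nelson and Nomoto then described the matroids with no induced $I_3$ \cite{nn1} and the triangle-free matroids with no induced $I_4$ \cite{nn2}, and asked in \cite{nn1} for a description when an arbitrary $I_s$ is excluded. For general $s$, Nelson and Norin \cite{nnorin} found the smallest such matroids, and Geelen and Kroeker \cite{gk} showed that those of large rank have a large affine or projective geometry as an induced restriction.

Our main result is a structure theorem for every $s$. Call $(E,G)$ \emph{$k$-basic} if either it belongs to $\cE_k$, or $E$ contains the ground set of some $(D,G)\in\cO_k$. Neither kind of matroid has an induced $I_{k+1}$. Matroids $(E,G)$ and $(E',G)$ are \emph{$\eps$-close} if $|E\Delta E'|\le\eps|G|$.

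\begin{theorem}\label{main1}
For all $s\ge2$ and $\eps>0$ there exist $\delta=\delta(s)>0$ and $k=k(s,\eps)$ with the following property. If $M=(E,G)$ has no induced $I_s$-restriction, then $E$ is contained in the union of at most $s-1$ flats $F$, each of which satisfies
\begin{itemize}
\item $|E\cap F|\ge\delta|F|$, and
\item $M|F$ is $\eps$-close to a $k$-basic matroid.
\end{itemize}
\end{theorem}

A large claw cannot be covered by a few flats in which it is dense, so the conclusion characterises the hereditary classes that omit a claw. When a projective geometry is excluded as well, the number of pieces is halved and $\cO_k$ disappears. The setting of \cite{bkknp} is the case $s=t=3$.

\begin{theorem}\label{main2}
For all $s\ge3$, $t\ge2$ and $\eps>0$ there exist $\delta=\delta(s,t)>0$ and $k=k(s,t,\eps)$ with the following property. If $M=(E,G)$ has no induced $I_s$- or $\PG(t-1,2)$-restriction, then $E$ is contained in the union of at most $\lfloor(s-1)/2\rfloor$ flats $F$, for each of which $|E\cap F|\ge\delta|F|$ and $M|F$ is $\eps$-close to a matroid in $\cE_k$.
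\end{theorem}

The number of flats is best possible in both theorems. A direct sum of $j$ copies of $\PG(r-1,2)$ has no induced $I_{j+1}$, and a direct sum of $j$ copies of $\AG(r-1,2)$ has no triangle and no induced $I_{2j+1}$. In either one, a flat of density at least $\delta$ has dimension at most $r+O(1)$, so it meets all but one summand in dimension at most $r/2+O(1)$. Hence $j$ flats are needed when $r$ is large.

We next determine when a description with no error term exists. A class has \emph{bounded complexity} if there is a $k$ such that the ground set of each member $(E,G)$ is a Boolean combination of $k$ flats of $G$ and the ground sets of $k$ matroids in $\cE_k$ on $G$. To describe the obstructions, identify $\bF_2^s$ with the set of subsets of $[s]=\{1,\dots,s\}$.
\begin{itemize}
\item $T_s$ is the $s$-dimensional matroid whose elements are the nonempty sets with odd maximum. It is a \emph{target} in the sense of \cite{nn1}.
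\item $A_s$ is the $(s+1)$-dimensional matroid with ground set $\{1\}\times E(T_s)\subseteq\bF_2\times\bF_2^s$.
\item Let $q\ge2$ be a power of two and let $g\colon\bZ\to\bF_2$ have period $q$. The $s$-dimensional matroid with ground set $\{S\ne\varnothing: g(|S|)=1\}\,\Delta\,\{S:|S|=1\}$ is a \emph{$q$-twisted claw}.
\end{itemize}
Thus a $q$-twisted claw differs from $I_s$ by a member of $\cE_q\cup\cO_q$, and $g=0$ gives $I_s$ itself.

\begin{theorem}\label{exact}
A hereditary class has bounded complexity if and only if it contains only finitely many of the matroids $T_s$, $A_s$ and $\overline{A_s}$ and, for each $q$, only finitely many $q$-twisted claws.
\end{theorem}

The matroid $A_s$ has no triangle, and among any four of its elements some three sum to an element, so it has no induced $I_4$. Theorem~\ref{main2} therefore fails for $\eps=0$. Nelson and Nomoto \cite{nn1} proposed that the matroids in Theorem~\ref{main2} arise from boundedly many members of $\cE_k$ by `partial lift-joins'. That construction has bounded complexity, so the proposal needs either an error term or a further hypothesis. Theorems~\ref{main2} and~\ref{exact} give a description of each kind.

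\subsection*{Graph theory}
The \emph{critical number} $\chi(M)$ is the least codimension of a flat disjoint from $E$, and is the counterpart of chromatic number. In analogy with the Gy\'arf\'as--Sumner conjecture, it was conjectured in \cite{bkknp} that triangle-free matroids with no induced $I_s$ have bounded critical number. We do not address that conjecture here, but we show that a natural strengthening fails.

A circuit $C\subseteq E$ is \emph{induced} if its span contains no other element of $E$. Excluding $I_s$ excludes all induced circuits with more than $s+1$ elements. For graphs, Chudnovsky, Scott and Seymour \cite{css} proved Gy\'arf\'as's conjecture that excluding a clique and all long induced cycles bounds the chromatic number. Matroids behave differently, even when they have no triangles.

\begin{theorem}\label{holes}
For every $k\ge1$ there is a triangle-free matroid $M$ with $\chi(M)\ge k$ in which every induced circuit has at most six elements.
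\end{theorem}

\subsection*{Even matroids}
The class $\cE_k$ is defined by excluding every matroid of odd size and dimension at least $k$. Up to the value of $k$, three families of exclusions have the same effect. Let $I_{1,s}$ be the $s$-dimensional matroid with one element, as in \cite{nn3}, and let $\AG^-(s-1,2)$ be $\AG(s-1,2)$ with one element deleted.

\begin{theorem}\label{even}
A hereditary class is contained in $\cE_k$ for some $k$ if and only if, for some $s\ge2$, it contains none of $I_{1,s}$, $\AG^-(s-1,2)$ and $\PG(s-1,2)$.
\end{theorem}

\subsection*{Additive combinatorics}
The covering statement in Theorem~\ref{main1} is modelled on a theorem of Tao and Vu \cite{tv}, who cover a set by few subgroups under the stronger hypothesis that any $s$ of its elements include \emph{two} whose sum is in the set. Combining an ultraproduct with the Balog--Szemer\'edi--Gowers theorem is their strategy.

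Even matroids are the supports of low-degree polynomials, and to find them we use higher-order Fourier analysis, which Grosser, Hatami, Nelson and Norin \cite{ghnn} applied to typical members of hereditary classes. Theorem~\ref{exact} and Lemma~\ref{aepoly} are higher-degree relatives of results that build sets from cosets, such as the idempotent theorem of Green and Sanders \cite{gs} and stable arithmetic regularity \cite{tw,cpt}. Theorem~\ref{even} has relatives in the characterisation of nilsystems by Host, Kra and Maass \cite{hkm} and in the work of Bhattacharyya and Gopi \cite{bg} on affine-invariant codes. Our proofs use compactness and give no explicit values of $\delta$ or $k$.

\section{Preliminaries}

All vector spaces are over $\bF_2$. We identify a matroid $(E,V-\{0\})$ with the indicator function $1_E\colon V\to\bF_2$. For vectors $x_1,\dots,x_m$ and $S\subseteq[m]$, write $x_S=\sum_{i\in S}x_i$. For $x\in V$ and $h\in V^m$, the \emph{$m$-cube} $(x,h)$ is the family of points $(x+h_S:S\subseteq[m])$, which need not be distinct.

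\subsection*{Polynomials}
Every function $\bF_2^n\to\bF_2$ is a unique multilinear polynomial, and so has a degree.

\begin{lemma}\label{degree}
A matroid $(E,G)$ is in $\cE_k$ if and only if $1_E$ has degree less than $k$.
\end{lemma}
\begin{proof}
A polynomial of degree less than $k$ sums to zero on every subspace of dimension at least $k$. Conversely, the coefficient of $\prod_{i\in S}x_i$ in $1_E$ is the sum of $1_E$ over the coordinate subspace indexed by $S$.
\end{proof}

We use two further standard facts. The first is the Schwartz--Zippel bound: a nonzero polynomial of degree at most $d$ is nonzero on at least a $2^{-d}$ fraction of the space. The second follows from Lucas's theorem: if $q$ is a power of two, then the functions $w\mapsto\binom wj\bmod 2$ with $0\le j<q$ form a basis for the functions $\bZ\to\bF_2$ of period $q$. In particular, a symmetric polynomial has degree less than $q$ exactly when it is a $q$-periodic function of the Hamming weight.

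\subsection*{Ultraproducts}
Fix a nonprincipal ultrafilter on the positive integers, and say that a statement holds for \emph{most} $n$ if it holds on a member of this ultrafilter. A \emph{limit space} is an ultraproduct $V$ of finite vector spaces $V_n$. A subset, subspace or function is \emph{internal} if it is an ultraproduct of such objects. An internal subspace is again a limit space. A fixed finite configuration occurs in an ultraproduct if and only if it occurs in most factors. The word `finite' always has its usual meaning.

A nonempty internal set $X$ carries the Loeb probability measure $\mu_X$, which gives an internal set $Y$ the measure $\lim|X_n\cap Y_n|/|X_n|$. We write $\mu$ for $\mu_V$. \emph{Random} points of $X_1,\dots,X_m$ are chosen according to the Loeb measure on $X_1\times\dots\times X_m$. Fubini's theorem holds for these measures, and every bounded measurable function agrees almost everywhere with a limit of functions on the factors that have the same bound; see \cite{es}.

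A \emph{polynomial} on $V$ is an ultraproduct of polynomials of bounded degree, and an \emph{algebraic set} is the support of a polynomial. We freely use the following facts.
\begin{itemize}
\item The algebraic sets form a Boolean algebra.
\item Every nonempty algebraic set has positive measure, by the Schwartz--Zippel bound.
\item A polynomial on an internal subspace extends to a polynomial on $V$.
\item An internal subspace either has finite codimension, and so is algebraic, or is null.
\end{itemize}

\section{Covering by dense flats}

A subset $Y$ of a vector space is \emph{$r$-absorbing} if for all $y_1,\dots,y_r\in Y$, not necessarily distinct, there is an $S\subseteq[r]$ with $|S|\ge2$ and $y_S\in Y$. If $s\ge2$ and $E$ has no induced $I_s$, then $E\cup\{0\}$ is $s$-absorbing.

We need the following combination of the Balog--Szemer\'edi--Gowers and Freiman--Ruzsa theorems (see \cite{tvbook}). For each $c>0$ there is a $C$ such that, if a nonempty set $X\subseteq\bF_2^n$ contains at least $c|X|^3$ solutions of $x_1+x_2=x_3+x_4$, then some subspace $W$ satisfies $|W|\le C|X|$ and $|X\cap W|\ge|X|/C$.

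\begin{lemma}\label{bsg}
Let $X$ be a nonempty internal subset of a limit space, and let $j\ge2$. If the sum of $j$ random points of $X$ lies in $X$ with positive probability, then some internal subspace $W$ satisfies $\mu_X(W)>0$ and $\mu_W(X)>0$.
\end{lemma}
\begin{proof}
Let $\nu$ be the uniform distribution on $X_n$. For some $c>0$ and most $n$,
\[c\le\sum_{z\in X_n}\nu^{*j}(z)\le|X_n|^{1/2}\|\nu^{*j}\|_2\le|X_n|^{1/2}\|\nu*\nu\|_2.\]
So the number $|X_n|^4\|\nu*\nu\|_2^2$ of solutions is at least $c^2|X_n|^3$, and the result above applies.
\end{proof}

Given an internal set $Y$, call an internal subspace $W$ \emph{rich} if $\mu_W(Y)>0$. The sum of a rich subspace and a finite subspace is rich.

\begin{lemma}\label{cover}
Every internal $r$-absorbing set $Y$ is covered by at most $r-1$ rich subspaces.
\end{lemma}
\begin{proof}
We first show that finitely many rich subspaces cover $Y$. Suppose not. Say that a nonempty internal set $X$ is \emph{diffuse} modulo $W$ if every coset of $W$ is $\mu_X$-null. This property passes to subsets of $X$ of positive measure.

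Let $T_0=\{0\}$. For $i=1,\dots,r$ in turn, we choose a rich subspace $W_i$, an internal set $X_i\subseteq Y\cap W_i$, and a finite subspace $T_i\supseteq T_{i-1}$. Put
\[Y_i=Y-\bigcup_{l<i}(W_l+T_{i-1}),\]
which is nonempty by assumption.

\begin{claim}
There is a rich subspace $W_i$ with $\mu_{Y_i}(W_i)>0$.
\end{claim}
\begin{proof}[Subproof:]
If $\mu_{Y_i}(a+W_l)>0$ for some $a$ and some $l<i$, take the span of $W_l$ and $a$. Otherwise $Y_i$ is diffuse modulo each $W_l$. For random $y_1,\dots,y_r\in Y_i$, every $y_S$ with $S\ne\varnothing$ then almost surely avoids each $W_l+T_{i-1}$. As $Y$ is $r$-absorbing, some $y_S$ with $|S|\ge2$ lies in $Y_i$ with positive probability, and Lemma~\ref{bsg} gives $W_i$.
\end{proof}

Start with $Y_i\cap W_i$ and, for each $l<i$ in turn, pass to a coset of $W_l$ of positive measure if there is one. This gives a set $X_i\subseteq Y_i\cap W_i$ with $\mu_{Y_i}(X_i)>0$ that, for each $l<i$, either lies in one coset of $W_l$ or is diffuse modulo $W_l$. Fix $a_i\in X_i$. Call a coset $C$ of $W_i$ \emph{large} if $\mu_{Y_i}(C)>2^{-r}\mu_{Y_i}(X_i)$. There are finitely many large cosets. Let $T_i$ be spanned by $T_{i-1}$, the point $a_i$, and one point from each large coset.

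Having made these choices, take random points $x_i\in X_i$ for $i\in[r]$.

\begin{claim}\label{avoid}
If $R\subseteq[r]$ is nonempty, $l<\min R$ and $j=\max R$, then almost surely $x_R\notin W_l+T_{j-1}$.
\end{claim}
\begin{proof}[Subproof:]
This is clear if $X_i$ is diffuse modulo $W_l$ for some $i\in R$. Otherwise $x_R\equiv a_R$ modulo $W_l$. We have $a_{R-\{j\}}\in T_{j-1}$, while $a_j\notin W_l+T_{j-1}$ because $a_j\in Y_j$.
\end{proof}

Let $|S|\ge2$, and put $i=\min S$ and $R=S-\{i\}$. By \ref{avoid} applied to $S$, almost surely $x_S\notin Y-Y_i$. By \ref{avoid} applied to $R$ with $l=i$, almost surely the coset $x_R+W_i$ is not large. Given such an $x_R$, the point $x_S$ is uniform on the subset $x_R+X_i$ of this coset, so it lies in $Y_i$ with probability at most $2^{-r}$. There are fewer than $2^r$ choices of $S$, so with positive probability none of these sums lies in $Y$. This contradicts the hypothesis on $Y$.

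Now take a cover by rich subspaces $W_1,\dots,W_j$ with $j$ as small as possible. No sum of two or more of these subspaces is rich. If $j\ge r$, choose random $x_i\in W_i$ for $i\in[r]$. With positive probability every $x_i$ is in $Y$. But for $|S|\ge2$ the point $x_S$ is uniform on $\sum_{i\in S}W_i$, and so is almost surely not in $Y$. Hence $j<r$.
\end{proof}

\begin{lemma}\label{halve}
Let $s\ge3$, and let $E$ be an internal set of nonzero vectors with no induced $I_s$ or $\PG(t-1,2)$. Then $Y=E\cup\{0\}$ is covered by at most $(s-1)/2$ rich subspaces.
\end{lemma}
\begin{proof}
Take a smallest cover $W_1,\dots,W_j$, and assume $j\ge2$. As before, no sum of two or more $W_i$ is rich. In particular each $W_i$ is infinite.

Fix $i$ and let $X=Y\cap W_i$. Suppose that the sum of two random points of $X$ is almost surely in $X$, and choose random $x_1,\dots,x_t\in X$. In the $n$th factor, each $x_S$ with $S\ne\varnothing$ takes any given value with probability at most $1/|X_n|$. Thus for $l\notin S$, the event that $x_S\in X$ and $x_S+x_l\notin X$ is null. By induction, almost surely all these sums lie in $X$. They are almost surely nonzero, since $X$ is infinite. This gives a $\PG(t-1,2)$, a contradiction.

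Now choose random $x_i,x_i'\in W_i$ for each $i\in[j]$. With positive probability, $x_i,x_i'\in Y$ and $x_i+x_i'\notin Y$ for every $i$. A sum of these points that involves two or more indices is uniform on a subspace that is not rich, so it is almost surely outside $Y$. We obtain an induced $I_{2j}$, and so $2j<s$.
\end{proof}

\section{Cubes and algebraic sets}

In this section $V$ is a limit space. Let $\cZ$ be the $\sigma$-algebra generated by the algebraic sets, and write $\tilde f$ for the conditional expectation of a bounded measurable real function $f$ with respect to $\cZ$. A \emph{step function} is a linear combination of indicators of algebraic sets. Step functions are dense in $L^1(\cZ)$.

\subsection*{Higher-order Fourier analysis}
A \emph{nonclassical polynomial} of degree at most $d$ is a map $P\colon\bF_2^n\to\bR/\bZ$ with $P(0)=0$ whose $(d+1)$-fold differences all vanish. Its values lie in $2^{-d}\bZ/\bZ$ \cite{tz}. Hence $2^dP$ is the residue modulo $2^d$ of an integer multilinear polynomial $p$ of degree at most $d$. The indicator of a fibre of $P$ is a sum of functions $\binom pj\bmod2$ with $j<2^d$, so it has degree at most $d2^d$. Thus an ultraproduct of nonclassical polynomials of bounded degree has algebraic fibres.

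We quote three results. Here $e(\theta)=e^{2\pi i\theta}$, and $\|\cdot\|_{U^{d+1}}$ is the Gowers norm on $\bF_2^n$.
\begin{enumerate}[(F1)]
\item (The counting lemma \cite{gt}; see also \cite{bfhhl}.) For distinct nonzero $\bF_2$-linear forms $L_1,\dots,L_p$ there is a $d$ such that $|\mathbb E_x\prod_if_i(L_i(x))|\le\min_i\|f_i\|_{U^{d+1}}$ whenever all $|f_i|\le1$.
\item (The inverse theorem \cite{tz}.) For all $d$ and $c>0$ there is a $c'>0$ such that, if $|f|\le1$ and $\|f\|_{U^{d+1}}\ge c$, then $|\mathbb E\,f\,e(P)|\ge c'$ for some nonclassical polynomial $P$ of degree at most $d$.
\item (Polynomial regularity and near-orthogonality \cite{bfhhl}.) For all $d,m$ and every positive function $\eta$ there is a $K$ with the following property. Any $d$ polynomials of degree at most $d$ on $\bF_2^n$ are functions of a single tuple $(P_1,\dots,P_C)$ of nonclassical polynomials of degree at most $d$, where $C\le K$. The tuple can be chosen so that every integer combination $\Phi(x,h)$ of the functions $P_i(x+h_S)$, for $i\in[C]$ and $S\subseteq[m]$, either vanishes identically or satisfies $|\mathbb E\,e(\Phi)|<\eta(C)$.
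\end{enumerate}
They are used only through the next two lemmas.

\begin{lemma}\label{counting}
If $L_1,\dots,L_p$ are distinct nonzero linear forms and $f_1,\dots,f_p$ are bounded measurable functions on $V$, then $\int\prod_if_i(L_i(x))\,dx=\int\prod_i\tilde f_i(L_i(x))\,dx$.
\end{lemma}
\begin{proof}
By multilinearity, it suffices to show that the left side vanishes when some $\tilde f_i$ is zero. If the left side is nonzero, then (F1) and (F2) give an ultraproduct $P$ of nonclassical polynomials of bounded degree with $\int f_i\,e(P)\ne0$. Since $e(P)$ is $\cZ$-measurable, $\tilde f_i\ne0$.
\end{proof}

Given a map $P\colon V\to\Gamma$, the \emph{pattern} of a $j$-cube $(x,h)$ is the function $S\mapsto P(x+h_S)$.

\begin{lemma}\label{regular}
Given $m$ and finitely many algebraic sets, there are a finite abelian group $\Gamma$ and a surjection $P\colon V\to\Gamma$ with algebraic fibres such that each given set is a union of fibres, and the following holds for each $j\le m$. The patterns of $j$-cubes form a group $C_j$ under pointwise addition, and the pattern of a random $j$-cube is uniform on $C_j$.
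\end{lemma}
\begin{proof}
Apply (F3) to the indicators of the given sets in $V_n$. There is a $C$ such that, for every $\eta>0$ and most $n$, a tuple of length $C$ exists with the bound $\eta$. Indeed, otherwise each $C$ has a bound $\eta(C)$ that fails for most $n$, and this function $\eta$ contradicts (F3). For most $n$, choose a tuple of length $C$ with the best bound, and let $P$ be the ultraproduct of these tuples.

Every character of the group of functions from the subsets of $[m]$ to $(2^{-d}\bZ/\bZ)^C$ is now either trivial on all patterns, or has mean zero on a random pattern. Hence a random pattern is uniform on the common kernel of the characters of the first kind, and this kernel contains every pattern. The statement for $j<m$ follows by restricting to subsets of $[j]$. Finally take $\Gamma=C_0$.
\end{proof}

\subsection*{Translating cubes}
The next lemma is the source of the even matroids in our theorems. It says that almost every cube lying in one part of a suitable partition can be translated into a prescribed set.

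\begin{lemma}\label{translate}
Let $B\subseteq V$ have positive measure and let $m\ge0$. There is a finite partition of $V$ into algebraic sets such that the following holds for almost every $h\in V^m$. If some cube $(x,h)$ lies within one part, then the set of $y$ for which the cube $(y,h)$ lies in $B$ has positive measure.
\end{lemma}
\begin{proof}
For a bounded measurable $u$, put $F_u(h)=\int\prod_{S\subseteq[m]}u(y+h_S)\,dy$. Let $g=\widetilde{1_B}$. Expanding $\int(F_{1_B}-F_g)^2$ and applying Lemma~\ref{counting} to the forms $y+h_S$ and $y'+h_S$ shows that $F_{1_B}=F_g$ almost everywhere.

Let $\alpha=(\mu(B)/2)^{2^m}$, and choose a step function $u\colon V\to[0,1]$ with $\|g-u\|_1<2^{-m}\alpha$. Then $\int u\ge\mu(B)/2$, and $|F_g(h)-F_u(h)|<\alpha$ for every $h$. Apply Lemma~\ref{regular}, with $m+1$ in place of $m$, to obtain $P\colon V\to\Gamma$ and $\gamma\colon\Gamma\to[0,1]$ with $u=\gamma\circ P$. Our partition consists of the fibres of $P$. It suffices to prove that $F_u(h)\ge\alpha$ for almost every $h$ such that some cube $(x,h)$ has constant pattern.

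For $j\le m$, let $D_j$ be the set of differences between the patterns of two parallel $j$-cubes $(y,h)$ and $(y',h)$. Such a pair of cubes is the same thing as a $(j+1)$-cube. So $D_j$ is a homomorphic image of $C_{j+1}$, and for random $y,y',h$ the difference is uniform on $D_j$. Taking $h=0$ shows that $D_j$ contains all constant functions. Define
\[\alpha_j=\frac1{|D_j|}\sum_{R\in D_j}\prod_{S\subseteq[j]}\gamma(R(S)).\]
For $j<m$, the group $D_{j+1}$ is a subgroup of $D_j\times D_j$, and taking $h_{j+1}=0$ shows that it contains the diagonal. It is therefore the union of the sets $K\times K$, where $K$ ranges over the cosets of some subgroup of $D_j$. The Cauchy--Schwarz inequality gives $\alpha_{j+1}\ge\alpha_j^2$. As $\alpha_0=\int u$, we get $\alpha_m\ge\alpha$.

For fixed $h\in V^m$, the patterns $Q_{y,h}$ of the cubes $(y,h)$ all lie in one coset of $D_m$. If a character $\psi$ is nontrivial on $D_m$, then
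\[\int\Big|\int\psi(Q_{y,h})\,dy\Big|^2dh=\frac1{|D_m|}\sum_{R\in D_m}\psi(R)=0.\]
So for almost every $h$, the pattern $Q_{y,h}$ is uniform on its coset when $y$ is random. If this coset contains a constant function, then it is $D_m$, and $F_u(h)=\alpha_m\ge\alpha$.
\end{proof}

Let $\cU$ be an ultrafilter on the Boolean algebra of algebraic sets. A measurable set $B$ is \emph{essential} for $\cU$ if $\mu(B\cap N)>0$ for every $N\in\cU$.

\begin{lemma}\label{build}
Let $B_1,\dots,B_m$ be essential for $\cU$, and let $N\in\cU$. There is a set $N_0\in\cU$ with $N_0\subseteq N$ such that, for every $x\in N_0$, the set
\[\{h\in V^m: x+h_S\in B_{\max S}\cap N\text{ for all nonempty }S\subseteq[m]\}\]
has positive measure.
\end{lemma}
\begin{proof}
For $m=0$ take $N_0=N$. For $m\ge1$, apply Lemma~\ref{translate} to $B_m\cap N$ and $m-1$. Let $N'$ be the intersection of $N$ with the part that belongs to $\cU$, and obtain $N_0$ by induction from $B_1,\dots,B_{m-1}$ and $N'$. Let $x\in N_0$. For each $h'\in V^{m-1}$ supplied by the induction, the cube $(x,h')$ lies in $N'$. So for almost all such $h'$, the cube $(y,h')$ lies in $B_m\cap N$ for a set of $y$ of positive measure. Put $h=(h',x+y)$ and apply Fubini's theorem.
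\end{proof}

\begin{lemma}\label{nonoise}
Suppose that $V$ is infinite and that the internal set $E\subseteq V-\{0\}$ has no induced $I_s$. Then either $\mu(N-E)=0$ for some algebraic set $N$ containing $0$, or $E$ differs from a set in $\cZ$ by a null set.
\end{lemma}
\begin{proof}
Suppose neither holds. Then $B=V-E$ is essential for the ultrafilter of algebraic sets containing $0$. Let $g=\widetilde{1_E}$. Since $\int g(1-g)=\int(1_E-g)^2>0$, the set $X=\{x:0<g(x)<1\}$ has positive measure. Also $g<1$ almost everywhere on $B$.

Apply Lemma~\ref{translate} to $X$ and $s-1$, and let $N$ be the part containing $0$. By Lemma~\ref{build} with $x=0$, the $h\in V^{s-1}$ with $h_S\in B\cap N$ for all nonempty $S$ form a set of positive measure. Hence, for a set of pairs $(y,h)$ of positive measure, $g(h_S)<1$ for all nonempty $S$ and $y+h_S\in X$ for all $S$.

Put $x_s=y$ and $x_i=y+h_i$ for $i<s$. Sums of an odd number of the $x_i$ have the form $y+h_S$, and nonempty sums of an even number have the form $h_S$ with $S\ne\varnothing$. Therefore
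\[\int_{V^s}\prod_{i=1}^sg(x_i)\prod_{|S|\ge2}(1-g(x_S))\,dx>0.\]
By Lemma~\ref{counting}, the same holds with $1_E$ in place of $g$. Almost every $s$-tuple is linearly independent, so $E$ has an induced $I_s$, a contradiction.
\end{proof}

\section{Ladders and twisted claws}

\subsection*{Ladders}
Let $\lambda(S)\in\bF_2$ be the parity of $\max S$, where $\max\varnothing=0$. A \emph{ladder of height $m$} in a function $f\colon V\to\bF_2$ is an $m$-cube $(x,h)$ with $f(x+h_S)=\lambda(S)$ for all $S\subseteq[m]$. Its directions $h_i$ are linearly independent. Indeed, if $h_R=0$ with $R\ne\varnothing$, then $\lambda(S\Delta R)=\lambda(S)$ for all $S$; taking $S=\varnothing$ shows that $\max R$ is even, and then $S=\{\max R-1\}$ gives a contradiction.

\begin{lemma}\label{clean}
For each $s\ge3$ there is an $m$ such that every matroid with a ladder of height $m$ has $T_s$, $A_s$ or $\overline{A_s}$ as an induced restriction.
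\end{lemma}
\begin{proof}
Call a sequence $u_1,\dots,u_n$ of nonempty subsets of $[m]$ \emph{alternating} if $\max u_j$ is increasing in $j$ and has the parity of $j$. Then $\lambda(u_S)=\lambda(S)$, so an alternating sequence turns a ladder of height $m$ into one of height $n$.

\begin{claim}\label{canonical}
For each $n$ there is an $m$ such that every $2$-colouring $c$ of $\bF_2^m$ admits an alternating sequence $u_1,\dots,u_n$ for which $c(u_S)$ depends only on $\max S$.
\end{claim}
\begin{proof}[Subproof:]
We first follow the proof of Hilbert's cube lemma to find $H(n)$ such that every $2$-colouring of $\bF_2^{H(n)}$ has a monochromatic $n$-cube with alternating directions. Let $H(0)=0$. If $H(n)$ is large, then there are $H(n-1)<a<b\le H(n)$, both of the parity of $n$, such that $c(\{a\}+z)=c(\{b\}+z)$ for all $z\subseteq[H(n-1)]$. Apply induction to this colouring of $z$, and add the direction $\{a,b\}$.

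Now let $m'$ satisfy the claim for $n-1$, and let $m>H(m')$ have the parity of $n$. There is a monochromatic $m'$-cube $(u_n,v)$ in $\{m\}+\bF_2^{H(m')}$ with $v$ alternating. Induction, applied to the colouring $S\mapsto c(v_S)$, gives $u_1,\dots,u_{n-1}$ in the span of $v$.
\end{proof}

Let $f$ be the indicator of the ground set, and let $n=s(s+2)$. By \ref{canonical}, a ladder of large enough height yields a ladder $(x,h)$ of height $n$ and values $c_1,\dots,c_n$ with $f(h_S)=c_{\max S}$ for all $S\ne\varnothing$. If $(c_j)$ has a subsequence $1,0,1,\dots$ of length $s$, then the corresponding $h_j$ span an induced $T_s$.

Otherwise $(c_j)$ consists of at most $s$ constant runs, so $c_i=\dots=c_{i+s}$ for some odd $i$. If this value is $0$, then $x,h_i,\dots,h_{i+s-1}$ span an induced $A_s$. If it is $1$, then $x+h_i,h_{i+1},\dots,h_{i+s}$ span an induced $\overline{A_s}$. In each case the first vector is outside the span of the others, because $f$ takes both values at least twice on its coset.
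\end{proof}

\begin{lemma}\label{aepoly}
If an internal function $f\colon V\to\bF_2$ on a limit space has no ladder of height $m$, then $f$ agrees almost everywhere with a polynomial.
\end{lemma}
\begin{proof}
The algebraic sets on which $f$ agrees almost everywhere with some polynomial form an ideal. If $V$ is not in this ideal, then some ultrafilter $\cU$ is disjoint from it. Both $f^{-1}(0)$ and $f^{-1}(1)$ are essential for $\cU$. Apply Lemma~\ref{build} with $B_j=f^{-1}(j\bmod2)$ and $N=V$, and choose $x\in N_0$ with $f(x)=0$. This gives a ladder of height $m$.
\end{proof}

\subsection*{Profiles}
A function $g$ from the positive integers to $\bF_2$ is a \emph{profile} of $f\colon V\to\bF_2$ if for every $n$ there is a sequence $x_1,\dots,x_n$, called a \emph{witness}, with $f(x_S)=g(|S|)$ for all nonempty $S\subseteq[n]$. Subsequences of witnesses are witnesses. So, by Ramsey's theorem and a diagonal argument, a profile of a Boolean combination of $f_1,\dots,f_j$ is the same combination of profiles of $f_1,\dots,f_j$.

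A function on a limit space is \emph{constructible} if it is a Boolean combination of finitely many polynomials and indicators of internal subspaces.

\begin{lemma}\label{easy}
A constructible function agrees almost everywhere with a polynomial, and each of its profiles is periodic.
\end{lemma}
\begin{proof}
The first statement holds because each internal subspace is algebraic or null. For the second, it suffices to consider polynomials and subspaces. A witness for a polynomial $P$ makes $S\mapsto P(x_S)$ a symmetric polynomial of bounded degree, so the profile is periodic by Lucas's theorem. Let $g$ be a nonzero profile of the indicator of a subspace $W$, say $g(w)=1$. Comparing two $w$-sets that differ in one element gives $g(2)=1$. The terms of a witness are then congruent modulo $W$, and $g$ has period $2$.
\end{proof}

\begin{lemma}\label{periodic}
Let $m\ge1$ and $q=2^m$. If $f\colon V\to\bF_2$ has no ladder of height $m$ and no induced $q$-twisted claw of dimension $s$, then every profile $g$ of $f$ has period $q$.
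\end{lemma}
\begin{proof}
If the witnesses have bounded rank, then there are arbitrarily long constant witnesses, and $g$ has period $2$. So assume that there are arbitrarily long linearly independent witnesses $x_1,\dots,x_n$.

Suppose that $g(w)\ne g(w+q)$ for some $w\ge q^2$. Let $Z=\{z\in\bF_2^m:\lambda(z)\ne g(w)\}$. Define an affine map $\varphi\colon\bF_2^m\to\bF_2^n$, for a suitable $n$, as follows. For each $p\in Z$ and each linear functional $\ell$ on $\bF_2^m$, two coordinates of $\varphi(z)$ equal $1+\ell(z+p)$. A further $w-q|Z|$ coordinates equal $1$. The coordinates belonging to $p$ contribute $2q$ to the weight of $\varphi(z)$ if $z=p$, and $q$ otherwise. So $\varphi(z)$ has weight $w+q$ if $z\in Z$, and $w$ otherwise. Hence $f(x_{\varphi(z)})=\lambda(z)$ for all $z$, which gives a ladder of height $m$.

Thus $g$ eventually agrees with a function $g'$ of period $q$. If $g\ne g'$, let $w$ be the largest integer at which they differ. Let $y_1,\dots,y_s$ be the sums of $s$ disjoint $w$-element blocks of a linearly independent witness. For nonempty $S$, we have $f(y_S)=g'(w|S|)$ exactly when $|S|\ge2$. So the $y_i$ span a $q$-twisted claw, a contradiction.
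\end{proof}

We now prove the lemma from which Theorem~\ref{exact} will follow. The idea is to approximate $f$ by a polynomial, cover the errors by subspaces, and repeat inside each subspace. A branch of this process that does not stop produces a ladder.

\begin{lemma}\label{technical}
Let $f$ be an internal function on a limit space $V$ that satisfies the hypotheses of Lemma~\ref{periodic}. Then $f$ is constructible.
\end{lemma}
\begin{proof}
Suppose not.

\begin{claim}\label{chain}
There are internal subspaces $W_0\supseteq W_1\supseteq\cdots$ and polynomials $P_0,P_1,\dots$ on $V$ such that $f=P_i$ almost everywhere on $W_i$, while $P_i$ and $P_{i+1}$ differ somewhere on $W_{i+1}$.
\end{claim}
\begin{proof}[Subproof:]
Let $W_0=V$, and suppose that $f$ is not constructible on $W_i$. Lemma~\ref{aepoly}, applied to $W_i$, gives $P_i$. Let $Y=\{x\in W_i:f(x)\ne P_i(x)\}$. If $Y$ were not $r$-absorbing for any $r$, then $1,0,0,\dots$ would be a profile of $f+P_i$. All profiles of $f+P_i$ are periodic by Lemmas~\ref{easy} and~\ref{periodic}, so this is impossible.

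By Lemma~\ref{cover}, finitely many subspaces $W\subseteq W_i$ with $\mu_W(Y)>0$ cover $Y$. Outside these subspaces $f$ equals $P_i$ on $W_i$, so $f$ fails to be constructible on one of them. Call it $W_{i+1}$. Since $Y$ has positive measure in $W_{i+1}$, the polynomial $P_{i+1}$ differs from $P_i$ there.
\end{proof}

\begin{claim}\label{switch}
For each finite subspace $T$ and each $n$, there are $u_i\in W_i$, for $0\le i\le n$, such that $f(x+u_I)=P_{\min I}(x)$ for all nonempty $I\subseteq\{0,\dots,n\}$ and all $x\in T\cap W_{\min I}$.
\end{claim}
\begin{proof}[Subproof:]
Choose $u_n,\dots,u_0$ in this order. Let $T_i$ be spanned by $T$ and $u_{i+1},\dots,u_n$. We require
\begin{align*}
P_l(z+u_i)&=P_l(z)&&\text{for all }l\le i\text{ and }z\in T_i,\\
f(z+u_i)&=P_i(z+u_i)&&\text{for all }z\in T_i\cap W_i.
\end{align*}
The first line defines an algebraic subset of $W_i$ containing $0$, which has positive measure. The second line holds for almost every $u_i\in W_i$. So $u_i$ exists. For $i=\min I$, the second line gives $f(x+u_I)=P_i(x+u_I)$, and the first lets us remove the $u_j$ with $j\in I$ in increasing order of $j$.
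\end{proof}

For each even $i$, choose $x_i\in W_{i+1}$ with $P_i(x_i)\ne P_{i+1}(x_i)$. For a nonempty finite set $S$ of even indices we have $x_S\in W_{\min S+1}$. Repeated use of Ramsey's theorem gives infinite sets $J_1\supseteq J_2\supseteq\cdots$ of even indices, and functions $g_0,g_1$, such that
\[P_{\min S+b}(x_S)=g_b(|S|)\qquad\text{for }b\in\{0,1\}\text{ and }S\subseteq J_n\text{ with }1\le|S|\le n.\]
Note that $g_0(1)\ne g_1(1)$. Take $n$ indices from $J_n$, and apply \ref{switch} to the span of the corresponding $x_i$. The vectors $x_i+u_{i+b}$ form a witness for $g_b$. So $g_0$ and $g_1$ are profiles of $f$, and have period $q$.

Finally, choose subsets $S_0,\dots,S_m$ of $J_{qm+1}$ with $|S_0|=1$, and with $|S_j|=q$ and $\max S_j<\min S_{j-1}$ for $j\ge1$. Choose $b_j\in\{0,1\}$ so that $g_{b_j}(1)$ is the parity of $j$. Apply \ref{switch} to the span of all the $x_i$ involved, and put $h_j=x_{S_j}+u_{\min S_j+b_j}$ for $0\le j\le m$. For $R\subseteq[m]$ and $j=\max R$, we get
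\[f(h_0+h_R)=g_{b_j}(1+q|R|)=g_{b_j}(1)=\lambda(R).\]
This is a ladder of height $m$, a contradiction.
\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
We first find $\delta$. Suppose that for each $n$ some matroid $M_n$ satisfies the hypotheses, but is not covered by the stated number of flats of density at least $1/n$. Let $E$ be the ultraproduct of the ground sets. By Lemma~\ref{cover} or Lemma~\ref{halve}, the stated number of rich subspaces cover $E\cup\{0\}$. Discard any that miss $E$. Each remaining subspace $W$ has $\mu_W(E)>0$, and so for most $n$ we obtain a cover of $M_n$ that was assumed not to exist.

The hypotheses pass to induced restrictions. So it remains to find $k$ such that every matroid satisfying them is $\eps$-close to a $k$-basic matroid, or to a $k$-even matroid in the case of Theorem~\ref{main2}. Suppose that $M_n$ is a counterexample for $k=n$. Then $\dim(M_n)\ge n$, so the ultraproduct $E$ lies in an infinite limit space $V$, and Lemma~\ref{nonoise} applies.

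Suppose that $E$ differs from a set in $\cZ$ by a null set. Then some algebraic set $A$ has $\mu(E\Delta A)<\eps/2$. Remove from $A$ an internal subspace of finite codimension and measure less than $\eps/2$. The result is an algebraic set that avoids $0$ and is at distance less than $\eps$ from $E$. By Lemma~\ref{degree} there is a fixed $k$ such that most $M_n$ are $\eps$-close to a matroid in $\cE_k$, a contradiction.

Otherwise $\mu(N-E)=0$ for some algebraic set $N$ containing $0$. For a fixed $k$ and most $n$, the set $N_n-\{0\}$ is the ground set of a matroid in $\cO_k$. Adding it to $M_n$ gives a $k$-basic matroid that is $\eps$-close to $M_n$. This proves Theorem~\ref{main1}.

For Theorem~\ref{main2} the last case cannot occur. The $h\in V^t$ with $h_S\in N$ for all $S$ form a nonempty algebraic set, which has positive measure. Almost every such $h$ has $h_S\in E$ for all nonempty $S$, giving a $\PG(t-1,2)$.
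\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
By Lemma~\ref{degree}, a class $\cM$ has bounded complexity if and only if every ultraproduct of its members is constructible.

Suppose that $\cM$ satisfies the stated finiteness conditions. By Lemma~\ref{clean}, its members have no ladder of some height $m$. They also have no induced $2^m$-twisted claw of some dimension $s$. Both properties pass to ultraproducts, and Lemma~\ref{technical} applies.

Conversely, suppose that $\cM$ has bounded complexity. If it contains infinitely many $q$-twisted claws, then infinitely many come from the same function $g$. Their ultraproduct has a profile that differs from $g$ only at $1$. This profile is not periodic, contrary to Lemma~\ref{easy}.

Suppose that $\cM$ contains infinitely many $T_n$, $A_n$ or $\overline{A_n}$. By Lemma~\ref{easy}, after restricting to a coset of a hyperplane and complementing if necessary, an ultraproduct of the functions $\lambda\colon\bF_2^n\to\bF_2$ with $n\to\infty$ agrees almost everywhere with a polynomial $P$. Say that $P$ has degree less than $d$. Let $Z$ be the subspace of subsets of $[n-2d]$, and let $Z'$ be spanned by $Z$ and the $d$ singletons $\{j\}$ with $j>n-2d$ even. Both have positive measure. Since $\lambda$ vanishes on $Z'-Z$, the support of $P$ has measure at most $2^{-d}$ in $Z'$. By the Schwartz--Zippel bound, $P$ vanishes on $Z'$. But $\lambda$ equals $1$ on at least a quarter of $Z$, a contradiction.
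\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
The three matroids have odd size, so none of them is in $\cE_k$ when $s\ge k$. For the converse, let $f=1_E$ be an ultraproduct of matroids that omit all three. By Lemma~\ref{degree}, it suffices to show that $f$ is a polynomial.

By the Graham--Rothschild theorem \cite{gr}, there is an $r$ such that every $2$-colouring of an $r$-dimensional flat has a monochromatic $s$-dimensional flat. We claim that no $r$-cube $(x,h)$ has $f(x+h_S)\ne f(x)$ for all nonempty $S$. Suppose that one does. The $h_i$ are linearly independent, and $x\ne0$, since otherwise they would span a projective geometry in $E$. Their span contains a monochromatic $s$-dimensional flat, which must miss $E$. Choose a hyperplane of this flat that avoids $x$. Together with $x$, it spans an induced $I_{1,s}$ if $x\in E$, and an induced $\AG^-(s-1,2)$ otherwise. This proves the claim.

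The odd-numbered directions of a ladder of height $2r$ would give such a cube. So by Lemma~\ref{aepoly}, $f$ agrees almost everywhere with a polynomial $P$. Suppose that $f(x)\ne P(x)$ for some $x$. The $h\in V^r$ for which $P$ is constant on the cube $(x,h)$ form a nonempty algebraic set. For almost every such $h$, we have $f(x+h_S)=P(x)\ne f(x)$ for all nonempty $S$, contrary to the claim. Hence $f=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holes}]
Let $V=V_0\oplus U_1\oplus\dots\oplus U_k$, where every summand is a copy of $\bF_2^k$. Let $E=E_1\cup\dots\cup E_k$, where
\[E_i=\{v+u: v\in V_0,\ v(i)=1,\ u\in U_i-\{0\}\}.\]
A sum of two elements of $E_i$ lies in $V_0\oplus U_i$ and has $v(i)=0$. A sum of elements of different sets $E_i$ has two nonzero $U$-components. So $M=(E,V-\{0\})$ is triangle-free. A subspace of codimension less than $k$ contains a nonzero $v\in V_0$, say with $v(i)=1$, and also a nonzero $u\in U_i$. It therefore contains $v+u\in E$, and so $\chi(M)\ge k$.

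Suppose that $C$ is an induced circuit with $|C|\ge7$, and let $C_i=C\cap E_i$. No three distinct elements of $C$ sum to an element of $E$. Among any four elements of $E_i$, some three have $U_i$-components with nonzero sum, and these three sum to an element of $E_i$. Hence $|C_i|\le3$, and the number $m$ of nonempty sets $C_i$ is at least three.

The sum of each $C_i$ lies in $V_0$. As $C$ is a circuit, these sums span a subspace $W$ of dimension $m-1\ge2$. Let $x\in C_i$, and let $w$ be any nonzero vector of $W$ with $w(i)=0$; at least one exists. Then $x+w$ lies in $E_i$ and in the span of $C$, so $x+w\in C_i$. A third element of $C_i$ would have zero $U_i$-component, so $C_i=\{x,x+w\}$. This determines $w$, and therefore $\dim W=2$. Thus $m=3$ and $|C|=6$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfhhl} A. Bhattacharyya, E. Fischer, H. Hatami, P. Hatami and S. Lovett, Every locally characterized affine-invariant property is testable, Proc. STOC 2013; arXiv:1212.3849.

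\bibitem{bg} A. Bhattacharyya and S. Gopi, Lower bounds for constant query affine-invariant LCCs and LTCs, ACM Trans. Comput. Theory 9 (2017).

\bibitem{bkknp} M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson and L. Postle, The structure of binary matroids with no induced claw or Fano plane restriction, Advances in Combinatorics 2019:1.

\bibitem{css} M. Chudnovsky, A. Scott and P. Seymour, Induced subgraphs of graphs with large chromatic number. III. Long holes, Combinatorica 37 (2017).

\bibitem{cpt} G. Conant, A. Pillay and C. Terry, A group version of stable regularity, Math. Proc. Cambridge Philos. Soc. 168 (2020).

\bibitem{es} G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, Adv. Math. 231 (2012).

\bibitem{gk} J. Geelen and M. E. Kroeker, Unavoidable flats in matroids representable over prime fields, arXiv:2309.15185.

\bibitem{gr} R. L. Graham and B. L. Rothschild, Ramsey's theorem for $n$-parameter sets, Trans. Amer. Math. Soc. 159 (1971).

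\bibitem{gs} B. Green and T. Sanders, Boolean functions with small spectral norm, Geom. Funct. Anal. 18 (2008).

\bibitem{gt} B. Green and T. Tao, Linear equations in primes, Ann. of Math. 171 (2010).

\bibitem{ghnn} S. Grosser, H. Hatami, P. Nelson and S. Norin, Typical structure of hereditary properties of binary matroids, arXiv:2105.02278.

\bibitem{hkm} B. Host, B. Kra and A. Maass, Nilsequences and a structure theorem for topological dynamical systems, Adv. Math. 224 (2010).

\bibitem{nn1} P. Nelson and K. Nomoto, The structure of claw-free binary matroids, arXiv:1807.11543.

\bibitem{nn2} P. Nelson and K. Nomoto, The structure of $I_4$-free and triangle-free binary matroids, arXiv:2005.00089.

\bibitem{nn3} P. Nelson and K. Nomoto, The critical number of $I_{1,t}$-free triangle-free binary matroids, arXiv:2011.06625.

\bibitem{nnorin} P. Nelson and S. Norin, The smallest matroids with no large independent flat, arXiv:1909.02045.

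\bibitem{tvbook} T. Tao and V. Vu, Additive Combinatorics, Cambridge University Press, 2006.

\bibitem{tv} T. Tao and V. Vu, Sum-avoiding sets in groups, Discrete Analysis (2016); arXiv:1603.03068.

\bibitem{tz} T. Tao and T. Ziegler, The inverse conjecture for the Gowers norm over finite fields in low characteristic, Ann. Comb. 16 (2012).

\bibitem{tw} C. Terry and J. Wolf, Stable arithmetic regularity in the finite field model, Bull. London Math. Soc. 51 (2019).

\end{thebibliography}

\end{document}
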